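\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{6-transposition property modulo inner automorphisms\\ and McKay's $E_8$ observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Ising vectors in a vertex operator algebra with a positive-definite invariant form and an arbitrary weight one subspace. We prove that the product of two $\tau$-involutions has order at most $6$ modulo inner automorphisms. We also prove that, if $\tau_e$ is not inner, the inner products of $e$ with its conjugates under inner automorphisms are given by the adjoint character of $E_8$. The root system $E_8$ is not assumed; it is deduced from the Ising fusion rules. The vertices of its alcove give the Norton--Sakuma algebras, labelled as in McKay's observation.
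\end{abstract}

\section{Introduction}

The product of two $2A$-involutions of the Monster lies in one of nine conjugacy classes. McKay \cite{Mc,GN} observed that their orders $1,2,3,4,5,6,4,2,3$ are the labels of the affine $E_8$ diagram. Conway \cite{C} attached an axis in the Griess algebra to each $2A$-involution, and Miyamoto \cite{M} interpreted axes as Ising vectors $e$ of the Moonshine vertex operator algebra (VOA), with involutions $\tau_e$. The inner product of two Ising vectors depends on the class of $\tau_e\tau_f$ as follows:
\begin{equation}\label{nine}
\begin{array}{c|ccccccccc}
 &1A&2A&3A&4A&5A&6A&4B&2B&3C\\ \hline
2^{10}\la e,f\ra&256&32&13&8&6&5&4&0&4
\end{array}
\end{equation}

Sakuma \cite{S} proved that these numbers do not depend on the Monster. In any real VOA with a positive-definite invariant form, $V_0=\R\1$ and $V_1=0$, one has $|\tau_e\tau_f|\le6$, and $e,f$ generate one of nine algebras, now called the Norton--Sakuma algebras. Axiomatic versions were given in \cite{IPSS,HRS}. Lam, Yamada and Yamauchi \cite{LYY1,LYY2} constructed the nine algebras from the nodes of the affine $E_8$ diagram, by moving an Ising vector of the lattice VOA $V_{\sqrt2E_8}$ with inner automorphisms.

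These results leave two questions. The first is what remains of the 6-transposition property when $V_1\ne0$. It fails as stated, since $\tau_e\tau_f$ can have infinite order in $V_{\sqrt2E_8}$. The second is why $E_8$ appears. The construction of \cite{LYY1,LYY2} starts from $E_8$, while the classification of \cite{S} produces nine cases with no diagram connecting them.

In this paper, we treat both questions by allowing $V_1$ to be arbitrary. Let $\Inn(V)$ be the group generated by the automorphisms $\exp J_{(0)}$, $J\in V_1$. Our first main result (Theorems \ref{move} and \ref{six}) is that, for any two Ising vectors,
\[
(\tau_e\tau_f)^n\in\Inn(V)\quad\mbox{for some }1\le n\le6 .
\]
Moreover, if neither involution is inner, then $f$ can be moved by an inner automorphism so that $e$ and $f$ generate a Norton--Sakuma algebra.

Our second main result (Theorems \ref{E8} and \ref{McKay}) is the following. Suppose that $\tau_e$ is not inner and that $f$ is conjugate to $e$ under $\Inn(V)$. Let $a_0=e$, $a_1=f$ and $a_{i+1}=\tau_{a_i}a_{i-1}$ for $i\in\Z$. Then there is an element $g$ of the compact Lie group $E_8$ such that
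\begin{equation}\label{main}
\la a_i,a_j\ra=2^{-10}\bigl(8+\Tr\Ad(g^{i-j})\bigr)\qquad(i,j\in\Z).
\end{equation}
More precisely, the conjugates of $e$ are reached along a flat space of dimension at most $8$, which is cut into chambers isometric to faces of the Weyl chamber of $E_8$. Each vertex of the corresponding face of the alcove gives the Norton--Sakuma algebra that McKay's observation assigns to it. Thus $E_8$ is forced by one Ising vector and the weight one vectors that move it, in whatever VOA they lie. We do not know whether (\ref{main}) holds for all pairs of non-inner $\tau$-involutions, and we do not claim an embedding of VOAs.

Both proofs use the bracket $\{x,y\}=x_{(2)}y\in V_1$ on weight two vectors, which measures the failure of the usual fusion rules. The vector $\{e,f\}$ is the gradient of $\la e,f\ra$ under inner automorphisms. We show that it is tangent to certain walls. At an intersection of enough walls it vanishes, and Sakuma's computation can be carried out. When $f$ is conjugate to $e$, the walls form a root system with multiplicities whose moments of degree $2$, $4$ and $6$ are fixed by the fusion rules. In rank one, a count of roots of unity gives the bound $6$ and eight solutions. In rank two, a cubic equation arranges these solutions on the $E_8$ diagram.

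The first main result uses the Norton--Sakuma classification, and Section 3 adapts the computation of \cite{S}. The proof of (\ref{main}) is independent of both. Griess algebras with $V_1\neq0$ are also considered in \cite{DO}. Property (G) in Section 5 is familiar from restricted and generalized root systems \cite{K,DF}, and (S) is the string condition of trigonometric $\vee$-systems \cite{F}. The use of moments follows Venkov \cite{V}. No classification from these papers is used.

\section{Griess Algebra with Weight One Vectors}

Throughout, $V=\oplus_{n\ge0}V_n$ is a VOA over $\R$ with $V_0=\R\1$ and a positive-definite invariant form, normalized by $\la\1,\1\ra=1$. Then $V$ is simple and $L(1)V_1=0$. Put
\[
\g=V_1,\qquad B=\{x\in V_2\mid L(1)x=0\},
\]
so that $V_2$ is the orthogonal sum of $B$ and $L(-1)\g$. For $J\in\g$ and $x\in B$, the adjoints of $J_{(n)}$ and $x_{(n)}$ are $-J_{(-n)}$ and $x_{(2-n)}$. The operator $D_J=J_{(0)}$ is a skew-symmetric derivation preserving $B$. The automorphisms $\exp D_J$ generate a normal subgroup $\Inn(V)$ of $\Aut(V)$. We write $|v|^2=\la v,v\ra$.

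\subsection{Ising vector and inner automorphisms}

An \emph{Ising vector} is a conformal vector $e\in B$ generating $L(1/2,0)$. In particular $e_{(1)}e=2e$ and $|e|^2=1/4$. Let $V_e(h)$, $h=0,1/2,1/16$, be the isotypic components of $V$ under this subalgebra. The vertex operators respect the fusion rules
\[
0\times h=h,\quad \tfrac12\times\tfrac12=0,\quad \tfrac12\times\tfrac1{16}=\tfrac1{16},\quad \tfrac1{16}\times\tfrac1{16}=0+\tfrac12 .
\]
The automorphism $\tau_e$ is $-1$ on $V_e(1/16)$ and $1$ on the other two components \cite{M}. We call a vector \emph{even} or \emph{odd} for $e$ according to its $\tau_e$-eigenvalue.

The operators $e_{(n)}$, $n\ge2$, annihilate $\g$. Hence $e_{(1)}$ acts by $h$ on $\g_e(h)=\g\cap V_e(h)$. For $J\in\g_e(h)$, skew-symmetry gives $J_{(1)}e=hJ$, $J_{(n)}e=0$ for $n\geq2$, and $D_Je=hL(-1)J-e_{(0)}J$. Therefore
\begin{equation}\label{norm}
|D_Je|^2=2h(1-h)|J|^2 .
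\end{equation}
If $|J|=1$, then $\omega_J=-\frac12J_{(-1)}J\in B$ is a conformal vector of central charge $1$. Its zero mode is $-\frac12D_J^2-\sum_{n>0}J_{(-n)}J_{(n)}$, so
\begin{equation}\label{heis}
\la e,\omega_J\ra=\frac h2,\qquad (\omega_J)_{(1)}e=-\frac12D_J^2e+2h\,\omega_J .
\end{equation}
We say that $e$ is \emph{reduced} if $\g_e(1/2)=0$.

\begin{lmm}\label{inner}
If $e$ is not reduced, then $\tau_e\in\Inn(V)$.
\end{lmm}

\begin{proof}
Let $J\in\g_e(1/2)$ be a unit vector and put $D=D_J$. The zero mode of the conformal vector $\omega-\omega_J$ is positive semidefinite, and
\[
\la e,(\omega-\omega_J)_{(1)}e\ra=2\la e,\omega-\omega_J\ra=0 .
\]
So $(\omega_J)_{(1)}e=2e$. By (\ref{heis}), the nonzero vector $u=e-\frac12\omega_J$ satisfies $D^2u=-4u$. Hence $e'=\exp(\pi D/2)e=\omega_J-e$ is an Ising vector orthogonal to $e$. The same positivity argument gives $e_{(1)}e'=0$, so the vertex operators of $e$ and $e'$ commute. Also $\tau_{e'}=\tau_e$, because $\tau_e$ commutes with $D$.

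Let $v\neq0$ be an even or odd vector in the complexification with $Dv=i\lambda v$. On the $i\lambda$-eigenspace, $e_{(1)}+e'_{(1)}=(\omega_J)_{(1)}$ has eigenvalues in $\lambda^2/2+\Z$. Thus $\lambda^2\in\Z$ if $v$ is even, and $\lambda^2\in\frac14+\Z$ if $v$ is odd. Let $u_+$ be the $2i$-component of $u$, which is even. Since $V$ is simple, $Y(u_+,z)v\ne0$ \cite[Proposition 11.9]{DL}. So $\lambda+2$ occurs with the same parity as $\lambda$, and $4\lambda\in\Z$. It follows that $\lambda\in\Z$ in the even case and $\lambda\in\frac12+\Z$ in the odd case. Hence $\tau_e=\exp(2\pi D)$.
\end{proof}

\subsection{Product and bracket}

For $x,y\in B$, define
\[
\{x,y\}=x_{(2)}y\in\g,\qquad x\cdot y=x_{(1)}y-\tfrac12L(-1)\{x,y\}.
\]
Then $x\cdot y$ is the orthogonal projection of $x_{(1)}y$ to $B$. By skew-symmetry and invariance, the product is commutative, the bracket is alternating, $\la x\cdot y,z\ra$ is symmetric in $x,y,z$, and
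\begin{equation}\label{adj}
\la\{x,y\},J\ra=\la x,D_Jy\ra\qquad(J\in\g).
\end{equation}
Since each $D_J$ annihilates the trilinear form $\la x\cdot y,z\ra$, we get
\begin{equation}\label{cyc}
\{x\cdot y,z\}+\{y\cdot z,x\}+\{z\cdot x,y\}=0 .
\end{equation}
For an Ising vector $e$, put $B_e=\{x\in B\mid\{e,x\}=0\}$ and $E_e(h)=\{x\in B_e\mid e\cdot x=hx\}$. By (\ref{adj}), $B_e$ is the orthogonal complement of $D_\g e$ in $B$.

\begin{lmm}\label{basic}
{\rm(1)} $B_e=\R e\oplus E_e(0)\oplus E_e(1/2)\oplus E_e(1/16)$, and $E_e(h)\subset V_e(h)$. If $x\in E_e(h)$, $y\in E_e(k)$ and $\{x,y\}=0$, then $x\cdot y$ lies in $B_e$ and obeys the fusion rule $h\times k$.

{\rm(2)} If $x\in B$ is odd for $e$, then
\begin{equation}\label{odd}
e\cdot x=\tfrac1{16}x-8D_{\{e,x\}}e .
\end{equation}

{\rm(3)} If $e$ is reduced, then $\{e,x\}$ is odd for every $x\in B$, and every even vector of $B$ lies in $B_e$.
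\end{lmm}

\begin{proof}
(1) If $x\in B_e$, then $x-4\la e,x\ra e$ is annihilated by all $e_{(n)}$ with $n\ge2$. So it is a sum of highest weight vectors of weights $0$, $1/2$ and $1/16$. These lie in $B_e$, since $[L(1),e_{(1)}]=e_{(2)}$. For the last claim, $x\cdot y=x_{(1)}y$, and (\ref{cyc}) gives $\{e,x\cdot y\}=(h-k)\{x,y\}=0$.

(2) Write $x=x'+D_Ke$ with $x'\in E_e(1/16)$ and $K\in\g_e(1/16)$. Differentiating $e\cdot e=2e$ gives $e\cdot D_Ke=D_Ke$. By (\ref{norm}) and (\ref{adj}), $\{e,x\}=-\frac{15}{128}K$. This proves (\ref{odd}).

(3) By (\ref{norm}) and (\ref{adj}), $\{e,x\}$ is orthogonal to $\g_e(0)$, so it is odd. If $x$ is even, then it is also even.
\end{proof}

\section{Subalgebra Generated by Two Ising Vectors}

Let $e,f$ be Ising vectors, $\rho=\tau_f\tau_e$ and $T=\la\tau_e,\tau_f\ra$. Put $a_{2k}=\rho^ke$ and $a_{2k+1}=\rho^kf$. Then $\tau_{a_i}=\rho^i\tau_e$ and $\tau_{a_i}a_j=a_{2i-j}$.

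We use the Norton--Sakuma theorem \cite{S,IPSS} in the following form \cite{HRS}. Let $X$ be a real commutative algebra with a positive-definite invariant form, generated by $e$ and $f$. Suppose that each $a\in\{e,f\}$ satisfies $a\cdot a=2a$ and $|a|^2=1/4$, and that $X$ is the sum of $\R a$ and eigenspaces of $a$ with eigenvalues $0,1/2,1/16$ obeying the fusion rules, where $\R a$ counts as type $0$. Then $X$ is one of the nine Norton--Sakuma algebras listed in (\ref{nine}). The integer in the name of the algebra is the period of the sequence $(a_i)$.

\begin{prp}\label{NS}
Suppose that $\{a_0,a_1\}=\{a_0,a_2\}=0$. Then $e$ and $f$ generate a Norton--Sakuma subalgebra $X$ of $B$ with $\{X,X\}=0$. In particular, $\rho^n=1$ for some $1\le n\le6$.
\end{prp}

\begin{proof}
We follow \cite[Section 3]{S}, checking that the relevant brackets vanish. For an Ising vector $a$ and $x\in B_a$, put $\alpha(a,x)=a\cdot x-\frac1{16}(a+x)$. By Lemma \ref{basic}(1), this vector lies in $B_a$, is even for $a$, and satisfies
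\begin{equation}\label{aalpha}
a\cdot\alpha(a,x)\in\tfrac7{16}\alpha(a,x)+\tfrac7{512}(x+\tau_ax)+\R a .
\end{equation}

\emph{Step 1.} The vector $\alpha=\alpha(a_0,a_1)=\alpha(a_1,a_0)$ is fixed by $T$, so $\{a_i,\alpha\}=0$ for all $i$. Applying (\ref{cyc}) to $a_0,a_1,\alpha$ and using (\ref{aalpha}), we get $\{a_{-1},a_1\}=\{a_0,a_2\}=0$. Hence $\{a_i,a_j\}=0$ whenever $|i-j|\le2$, and the hypotheses are symmetric in $e$ and $f$.

The vectors $\beta=\alpha(a_0,a_2)$ and $\beta'=\alpha(a_{-1},a_1)$ are fixed by $T$. We have $\{a_0,\beta\}=0$, and (\ref{cyc}) applied to $a_0,a_1,a_2$ gives $\{a_1,\beta\}=0$. By symmetry, $\{a_i,\beta\}=\{a_i,\beta'\}=0$ for all $i$.

\emph{Step 2.} Put $x=\frac12(a_1+a_{-1})$ and $z=\frac12(a_2+a_{-2})$. The span $Y$ of $e,x,\alpha$ is stable under multiplication by $e$, and $\{Y,Y\}=0$. Let $x^0,x^1\in Y$ be the components of $x$ in $E_e(0)$ and $E_e(1/2)$. Then $\alpha\in-\frac1{16}x^0+\frac7{16}x^1+\R e$. Put $p_0=x^0\cdot x^0$, $p=x^0\cdot x^1$ and $p_1=x^1\cdot x^1$. Modulo $Y$, the definition of $\beta'$ and (\ref{aalpha}) give
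\begin{align*}
\tfrac12\beta'\equiv x\cdot x&\equiv p_0+2p+p_1,\\
\tfrac7{512}z\equiv x\cdot\alpha&\equiv\tfrac1{16}(-p_0+6p+7p_1),\\
\alpha\cdot\alpha&\equiv\tfrac1{256}(p_0-14p+49p_1)\equiv\tfrac7{256}\,x\cdot x+\tfrac38\,x\cdot\alpha-\tfrac14p .
\end{align*}
By Lemma \ref{basic}(1), $p\in E_e(1/2)$ and $p_0,p_1\in\R e\oplus E_e(0)$. Multiplying the first two lines by $e$, we obtain
\begin{equation}\label{ebeta}
e\cdot\beta'\equiv2p,\qquad \tfrac3{16}p\equiv\tfrac7{512}\bigl(\beta+\tfrac1{16}z\bigr).
\end{equation}
Hence $\alpha\cdot\alpha\equiv\frac7{512}(\beta'-\frac43\beta+\frac7{24}z)$. Exchanging $e$ and $f$ and subtracting, we find
\begin{equation}\label{rel}
a_3-a_{-2}-16(\beta'-\beta)\in\operatorname{span}\{a_{-1},a_0,a_1,a_2,\alpha\}.
\end{equation}

\emph{Step 3.} By (\ref{rel}), we may define
\[
X=\operatorname{span}\{a_{-2},\dots,a_2,\alpha,\beta,\beta'\}=\operatorname{span}\{a_{-1},\dots,a_3,\alpha,\beta,\beta'\}.
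\]
The first description, together with (\ref{aalpha}) and (\ref{ebeta}), shows that $X\subset B_e$ and that $X$ is stable under $\tau_e$ and under multiplication by $e$. The second shows the same for $f$. So $a_i\in X\subset B_{a_i}$ and $a_i\cdot X\subset X$ for all $i$. For $y\in X$, (\ref{cyc}) now gives $\{a_i\cdot a_j,y\}=0$. Thus $\{X,X\}=0$, and the fusion rules hold for products of vectors in $X$.

By (\ref{rel}), $X$ is spanned by the $a_i$, $e\cdot x$ and $e\cdot z$. Let $y,w\in\{x,z\}$, and use superscripts for components as above. Modulo $X$,
\[
0\equiv(e\cdot y)\cdot w+y\cdot(e\cdot w)\equiv y^1\cdot w^1+\tfrac12(y^0\cdot w^1+y^1\cdot w^0).
\]
The two terms on the right lie in $\R e\oplus E_e(0)$ and in $E_e(1/2)$ respectively, so each lies in $X$. Hence $(e\cdot y)\cdot(e\cdot w)\equiv\frac14y^1\cdot w^1\equiv0$, and $X$ is a subalgebra. The subalgebra generated by $e$ and $f$ is $T$-stable, because $\tau_e$ and $\tau_f$ act on $X$ as polynomials in multiplication by $e$ and $f$. It therefore equals $X$.

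The Norton--Sakuma theorem now gives $a_n=a_0$ for some $1\le n\le6$. Then $\rho^n\tau_e=\tau_{a_n}=\tau_e$.
\end{proof}

\section{6-transposition Property}

The next lemma produces the walls mentioned in the introduction.

\begin{lmm}\label{wall}
Let $a,b$ be reduced Ising vectors and $K=\{a,b\}$. Let $P$ be the orthogonal projection of $B$ onto the fixed space of $\tau_b\tau_a$. Then $D_KP(a+b)=0$.
\end{lmm}

\begin{proof}
Let $u\in B$ be odd for both $a$ and $b$. By (\ref{odd}) and (\ref{adj}),
\[
\la u,a\cdot b\ra=\la b,a\cdot u\ra=8\la K,\{a,u\}\ra=-8\la D_Ka,u\ra .
\]
Exchanging $a$ and $b$ gives $\la u,a\cdot b\ra=8\la D_Kb,u\ra$. So $\la D_K(a+b),u\ra=0$.

By Lemma \ref{basic}(3), $K$ is odd for both $a$ and $b$, while $P(a+b)$ is even for both. Hence we may take $u=D_KP(a+b)=PD_K(a+b)$. This gives $|u|^2=0$.
\end{proof}

\begin{thm}\label{move}
Let $e,f$ be reduced Ising vectors; this holds if $\tau_e$ and $\tau_f$ are not inner. Then there is $J\in V_1$ such that $e$ and $\exp(D_J)f$ generate a Norton--Sakuma algebra.
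\end{thm}

\begin{proof}
Let $\fa$ be a maximal abelian subspace of $\g_e(1/16)\cap\g_f(1/16)$. For $J\in\fa$, put
\[
f_J=\exp(D_J)f,\qquad \rho_J=\tau_{f_J}\tau_e=\exp(2D_J)\rho,
\]
\[
K_1(J)=\{e,f_J\},\qquad K_2(J)=\{e,\rho_Je\}.
\]
Both $K_1(J)$ and $K_2(J)$ are odd for $e$ and for $f_J$. This follows from Lemma \ref{basic}(3) and the fact that $\tau_{f_J}$ exchanges $e$ and $\rho_Je$. So they are fixed by $\rho_J$.

The operators $\rho$ and $D_J$ ($J\in\fa$) commute. We decompose the complexifications of $\g$ and $B$ into joint eigenspaces of weights $\chi=(\zeta,\lambda)$, on which $\rho=\zeta$ and $D_J=i\lambda(J)$. There $\rho_J$ acts by $\zeta\exp(2i\lambda(J))$. For generic $J$, a vector of $\g$ fixed by $\rho_J$ is therefore fixed by $\rho$ and commutes with $\fa$. By the maximality of $\fa$, we get $K_1(J),K_2(J)\in\fa$ for generic $J$, and hence for all $J\in\fa$ by continuity.

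By (\ref{norm}), no nonzero element of $\fa$ annihilates $e$. So there are weights $\chi_j=(\zeta_j,\lambda_j)$ such that the components $e_{\chi_j}$ are nonzero and the $\lambda_j$ form a basis of $\fa^*$. Choose $J$ with
\[
\zeta_j\exp(2i\lambda_j(J))=1\quad\mbox{for all }j .
\]
The signs of the numbers $\exp(i\lambda_j(J))$ can be chosen independently. We choose them so that $e_{\chi_j}+\exp(i\lambda_j(J))f_{\chi_j}\ne0$.

Now $e+f_J$ and $e+\rho_Je$ both have nonzero $\chi_j$-components, and these are fixed by $\rho_J$. Lemma \ref{wall}, applied to the pairs $(e,f_J)$ and $(e,\rho_Je)$, shows that $\lambda_j(K_1(J))=\lambda_j(K_2(J))=0$ for all $j$. Hence $K_1(J)=K_2(J)=0$, and Proposition \ref{NS} applies.
\end{proof}

\begin{thm}\label{six}
For any Ising vectors $e,f$ of $V$, the order of $\tau_e\tau_f$ in $\Aut(V)/\Inn(V)$ is at most $6$.
\end{thm}

\begin{proof}
If $e$ or $f$ is not reduced, then the order is at most $2$ by Lemma \ref{inner}. Otherwise, the proof of Theorem \ref{move} gives $J$ with $|\rho_J|\le6$, and $\rho_J$ has the same image as $\tau_f\tau_e$.
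\end{proof}

\begin{rmk}
Let $L$ be a positive-definite even lattice and $M\subset L$ a sublattice isometric to $\sqrt2E_8$. The associated Ising vector of $V_L$ \cite{DLMN} has a $\tau$-involution that acts on the Cartan subalgebra by the map $t_M$, which is $-1$ on $M$ and $1$ on $M^\perp$. So, for two such sublattices $M$ and $N$, some power $(t_Mt_N)^n$ with $1\le n\le6$ lies in the Weyl group of $L$. For lattices without roots, Griess and Lam \cite{GL} classified these pairs.
\end{rmk}

\section{Inner Product and $E_8$}

In this section, $e$ is a reduced Ising vector and $\p=\g_e(1/16)$. We extend all products and forms bilinearly to the complexification.

Let $\fb\subset\p$ be an abelian subspace. Write $e=\sum_{\chi\in\fb}e_\chi$, where $D_xe_\chi=i\sqrt2\la\chi,x\ra e_\chi$ for $x\in\fb$. Then $e_{-\chi}=\tau_ee_\chi$ is the complex conjugate of $e_\chi$. Define
\[
m(\chi)=2^{10}\la e_\chi,e_{-\chi}\ra\ge0,\qquad R=\{\chi\ne0\mid m(\chi)>0\}.
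\]
We call the elements of $R$ \emph{roots}. The set $R=-R$ is finite, and it spans $\fb$ by (\ref{norm}). For $x\in\fb$, put $e(x)=\exp(\sqrt2\pi D_x)e$ and
\begin{equation}\label{phi}
\varphi(x)=2^{10}\la e,e(x)\ra=256+\sum_{\chi\in R}m(\chi)\bigl(\exp(2\pi i\la\chi,x\ra)-1\bigr).
\end{equation}
On passing to a subspace of $\fb$, the roots are replaced by their nonzero projections, and the multiplicities $m$ add.

\subsection{Strings and moments}

We say that $\fb$ is \emph{closed} if $\{e,e(x)\}\in\fb$ for all $x\in\fb$. An intersection of closed subspaces is closed.

\begin{lmm}\label{closed}
Every maximal abelian subspace of $\p$ is closed. If $\fb$ is closed, then
\[
\{e,e_\chi\}=2^{-10}\sqrt2\,i\,m(\chi)\chi .
\]
In particular, $\{e,e(x)\}$ is a nonzero constant times the gradient $\nabla\varphi(x)$.
\end{lmm}

\begin{proof}
Fix $\sigma\ne0$ and put $b(\chi)=\{e_{\sigma-\chi},e_\chi\}$. By Lemma \ref{basic}(3), $\{e,e_\chi+e_{-\chi}\}=0$. Its component of weight $\sigma$ gives $b(-\chi)=-b(\chi)$. Also $b(\sigma-\chi)=-b(\chi)$, since the bracket is alternating. So $b(\chi+\sigma)=b(\chi)$. As $b$ has finite support, $b=0$.

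Thus $\{e,e_\chi\}=\{e_{-\chi},e_\chi\}$. This vector is odd and commutes with $\fb$, so it lies in the complexification of $\fb$ if $\fb$ is maximal. The formula follows from (\ref{adj}).
\end{proof}

From now on, $\fb$ is closed.

\begin{prp}\label{string}
Let $\eta\in R$.

{\rm(S)} For every $\chi\in\fb$, $\ \sum_{j\in\Z}m(\chi+j\eta)\la\chi+j\eta,\eta\ra=0$.

{\rm(G)} If $\chi\in R$ and $\la\chi,\eta\ra>0$, then $\chi-\eta\in R\cup\{0\}$.

\noindent Moreover, $\nabla\varphi(x)$ is orthogonal to $\eta$ whenever $\la\eta,x\ra\in\Z$, and $\fb\cap\eta^\perp$ is closed.
\end{prp}

\begin{proof}
Apply (\ref{odd}) to $e_\chi-e_{-\chi}$, use Lemma \ref{closed}, and take the component of weight $\eta$. This gives
\[
32\,(e_{\eta-\chi}\cdot e_\chi-e_{\eta+\chi}\cdot e_{-\chi})=\bigl(m(\chi)\la\chi,\eta\ra+2\delta_{\chi,\eta}-2\delta_{\chi,-\eta}\bigr)e_\eta .
\]
Replace $\chi$ by $\chi+j\eta$ and sum over $j$; the left side telescopes. The sum over all $j\in\Z$ gives (S). Under the hypothesis of (G), the sum over $j\ge0$ shows that $e_{\eta-\chi}\cdot e_\chi$ is a positive multiple of $e_\eta$. So $e_{\eta-\chi}\ne0$. The last two claims follow from (S), (\ref{phi}) and Lemma \ref{closed}.
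\end{proof}

\begin{prp}\label{moments}
For $x\in\fb$ and $k=1,2,3$, the sum $\sum_{\chi\in R}m(\chi)\la\chi,x\ra^{2k}$ equals $60|x|^2$, $36|x|^4$ and $30|x|^6$ respectively.
\end{prp}

\begin{proof}
Assume that $|x|=1$, and put $y_k=D_x^ke$. The sum in question is $2^{10-k}|y_k|^2$. By (\ref{norm}), $|y_1|^2=15/128$.

Put $w=2\omega_x$. Then $w$ is even, $w\cdot w=4w$, $|w|^2=2$ and $\la e,w\ra=1/16$. So $w=\frac14e+w^0+w^1$ with $w^0\in E_e(0)$ and $w^1\in E_e(1/2)$. By the fusion rules, $\la w^0\cdot w^0,w^1\ra=\la w^1\cdot w^1,w^1\ra=0$. Pairing $w\cdot w=4w$ with $e$, $w^1$ and $w^0$, and using $|w|^2=2$, we get
\[
|w^1|^2=\tfrac7{16},\quad |w^0|^2=\tfrac{99}{64},\quad \la w^0\cdot w^1,w^1\ra=\tfrac{105}{128},\quad \la w^0\cdot w^0,w^0\ra=\tfrac{687}{128}.
\]
By (\ref{heis}), $y_2=\frac18w-e\cdot w=-\frac{15}{32}e+\frac18w^0-\frac38w^1$. Writing $c_{ijk}=\la y_i\cdot y_j,y_k\ra$, we obtain
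\[
|y_2|^2=\tfrac9{64},\qquad c_{222}=2^{-16}(-3375-2835+687+2835)=-\tfrac{21}{512}.
\]
This proves the case $k=2$.

By Lemma \ref{closed} and the polarized form of that case, $\{e,y_3\}=\frac9{64}x$. So (\ref{odd}) gives $e\cdot y_3=\frac1{16}y_3-\frac98y_1$, and hence
\[
c_{330}=\tfrac1{16}|y_3|^2+\tfrac{81}{512}.
\]
Since $e\cdot y_1=y_1$, we also have $c_{510}=|y_3|^2$. As $D_x$ is a derivation, $c_{i+1,j,k}+c_{i,j+1,k}+c_{i,j,k+1}=0$. The cases $(i,j,k)=(4,1,0)$, $(3,2,0)$, $(3,1,1)$, $(2,2,1)$ combine to give $3c_{222}=2(c_{330}-c_{510})$. Therefore $|y_3|^2=15/64$, which proves the case $k=3$.
\end{proof}

\subsection{Rank one and rank two}

A \emph{chamber} is a connected component of the complement of the hyperplanes $\chi^\perp$, $\chi\in R$. It determines a set of positive roots. A positive root is \emph{simple} if it is not a sum of two positive roots. By (G), distinct simple roots have nonpositive inner product. So the simple roots form a basis $\alpha_1,\dots,\alpha_r$ of $\fb$, and every positive root is a nonnegative integral combination of them. Let $\varpi_1,\dots,\varpi_r$ be the dual basis. It is a $\Z$-basis of the lattice
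\[
\Lambda=\{x\in\fb\mid\la\chi,x\ra\in\Z\mbox{ for all }\chi\in R\},
\]
which does not depend on the chamber. By Proposition \ref{string}, any subset of the $\varpi_i$ spans a closed subspace. The corresponding $\alpha_i$ project to simple roots of that subspace.

\begin{lmm}\label{highest}
The simple roots cannot be divided into two nonempty mutually orthogonal sets. There is a root $\theta=\sum n_i\alpha_i$ such that $\la\chi,\varpi_i\ra\le n_i$ for all $\chi\in R$ and all $i$. It satisfies $\la\theta,\alpha_i\ra\ge0$.
\end{lmm}

\begin{proof}
Suppose that $\fb=\fb_1\perp\fb_2$ comes from such a division. A positive root of least height outside $\fb_1\cup\fb_2$ would be a sum $\psi+\eta$ of positive roots $\psi\in\fb_1$ and $\eta\in\fb_2$. No $\psi-j\eta$ with $j>0$ is a root, so this contradicts (S). Hence $R\subset\fb_1\cup\fb_2$. But Proposition \ref{moments} gives $\sum m(\chi)\la\chi,x\ra^2\la\chi,y\ra^2=12|x|^2|y|^2$ for orthogonal $x$ and $y$, a contradiction.

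Let $\theta$ be a root that is maximal for the coefficientwise order. By (G), $\la\theta,\alpha_i\ra\ge0$ for all $i$. By the first claim, all coefficients of $\theta$ are then positive. So two maximal roots have positive inner product. By (G) they are comparable, and hence equal.
\end{proof}

\begin{prp}\label{rank1}
Let $\varpi=\varpi_i$, $n=n_i$ and $N=|\varpi|^2$. Let $m_k$ be the sum of the $m(\chi)$ with $\la\chi,\varpi\ra=k$. Then one of the following holds.
\[
\begin{array}{c|c|c|c|l|c}
\mbox{type}&n&N&N/n^2&(m_1,\dots,m_n)&\varphi(\varpi/n)\\ \hline
2A&2&2&1/2&(56,1)&32\\
3A&3&6&2/3&(54,27,2)&13\\
4A&4&12&3/4&(48,30,16,3)&8\\
5A&5&20&4/5&(40,30,20,10,4)&6\\
6A&6&30&5/6&(30,30,20,15,6,5)&5\\
4B&4&14&7/8&(42,35,14,7)&4\\
2B&2&4&1&(64,14)&0\\
3C&3&8&8/9&(56,28,8)&4
\end{array}
\]
\end{prp}

\begin{proof}
We work in the closed line $\R\varpi$. Since $m_1,m_n>0$, (G) shows that $m_k>0$ for $1\le k\le n$. By Proposition \ref{string}, the trigonometric polynomial
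\[
s(t)=\sum_{k=1}^nkm_k\sin2\pi kt
\]
vanishes at every rational number with denominator at most $n$. It has at most $2n$ zeros in $\R/\Z$. The number of those rationals modulo $\Z$ is $1,2,4,6,10,12,18$ for $n=1,\dots,7$, and it increases by at least $2$ at each later step. Hence $n\le6$.

Put $M_j=\sum_{k\ge1}m_kk^j$. Proposition \ref{moments} says that
\[
M_2=30N,\qquad M_4=18N^2,\qquad M_6=15N^3 .
\]
These equations exclude $n=1$.

If $n=2$, then $M_6=5M_4-4M_2$, so $N^2-6N+8=0$.

If $n=3$, then $s(1/3)=0$ gives $m_1=2m_2$. Hence $3M_6=35M_4-72M_2$, so $N^2-14N+48=0$.

If $n=4$, then $s(1/4)=s(1/3)=0$ gives $m_1=3m_3$ and $2m_2=m_1+4m_4$. Hence $3M_6=65M_4-252M_2$, so $N^2-26N+168=0$.

In these three cases, $M_2$ and $M_4$ determine the $m_k$. If $n=5$ or $6$, then the $2n$ zeros determine $s$ up to a scalar, and the rows of the table have these zeros. The equations for $M_2$ and $M_4$ then determine the scalar and $N$. The last column follows from (\ref{phi}).
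\end{proof}

Let $\mathfrak t$ be the real span of the $E_8$ lattice, with roots of norm $2$. Put
\[
\varphi_{E_8}(x)=16+\sum_{\beta\ \rm root}\exp(2\pi i\la\beta,x\ra)=8+\Tr\Ad(g_x),
\]
where $g_x$ is the element of the maximal torus $\mathfrak t/E_8$ defined by $x$. The eight pairs $(n,N)$ in the table are exactly the coefficients of the highest root of $E_8$ and the norms of the corresponding fundamental weights. The $m_k$ are the numbers of roots having inner product $k$ with these weights. We label the nodes of the $E_8$ diagram by the types, which is McKay's labelling:
\[
\begin{array}{ccccccccccccc}
&&&&&&&&3C\\
&&&&&&&&|\\
2A&-&3A&-&4A&-&5A&-&6A&-&4B&-&2B
\end{array}
\]
Divide each fundamental weight by its coefficient $n$. By the inverse Cartan matrix, the inner product of two of the resulting vectors is the smaller of their norms $N/n^2$. The only exceptions are the pairs $\{3C,4B\}$ and $\{3C,2B\}$, for which it is $5/6$.

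\begin{prp}\label{rank2}
The vectors $\varpi_1,\dots,\varpi_r$ have distinct types. Sending each of them to the fundamental weight of $E_8$ of the same type defines an isometric embedding $\iota:\fb\to\mathfrak t$.
\end{prp}

\begin{proof}
We may assume that $r=2$. Put $v_i=\varpi_i/n_i$, $u_i=|v_i|^2$, $w=\la v_1,v_2\ra$ and
\[
F(x,y,z)=\sum_{\chi>0}m(\chi)\la\chi,x\ra\la\chi,y\ra\la\chi,z\ra .
\]
Let $h$ be the odd function of period $1$ that equals $t^3-\frac32t^2+\frac12t$ on $[0,1]$. Let $x$ lie on the segment from $v_1$ to $v_2$. Then $\la\theta,x\ra=1$, and $0\le\la\chi,x\ra\le1$ for $\chi>0$. By (S), $\sum_{\chi>0}m(\chi)\la\chi,\theta\ra h(\la\chi,x\ra)=0$. By Proposition \ref{moments}, this reads $18|x|^2-\frac32F(\theta,x,x)+15=0$. Homogenizing and polarizing, we get
\begin{equation}\label{Ftheta}
F(\theta,x,y)=12\la x,y\ra+10\la\theta,x\ra\la\theta,y\ra\qquad(x,y\in\fb).
\end{equation}
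The function $\la\chi,v_1\ra\,|\la\chi,v_1\ra|$ is constant on $\alpha_2$-strings, so (S) also gives $F(v_1,v_1,\alpha_2)=0$. Thus $F(v_1,v_1,\cdot)$ is a multiple of $\la v_1,\cdot\ra$, and similarly for $v_2$. By (\ref{Ftheta}),
\[
F(v_i,v_i,y)=(12u_i+10)\la v_i,y\ra .
\]
We have $(u_1u_2-w^2)\theta=(u_2-w)v_1+(u_1-w)v_2$. Computing $F(\theta,v_1,v_2)$ in two ways, we find
\[
w\bigl((12u_1+10)(u_2-w)+(12u_2+10)(u_1-w)\bigr)=(12w+10)(u_1u_2-w^2),
\]
that is,
\[
(6w-5)(w-u_1)(w-u_2)=0 .
\]
Since $\la\theta,\alpha_i\ra\ge0$, we have $w\le\min(u_1,u_2)$. Also $w^2<u_1u_2$. So either $u_1\ne u_2$ and $w=\min(u_1,u_2)$, or $w=5/6<\min(u_1,u_2)$. In particular $w>0$.

Next we show that $\Lambda$ is integral. Consider the vectors $\varpi_i$ of all chambers. They have even norms by Proposition \ref{rank1}, and two adjacent ones form a basis of $\Lambda$ and have positive inner product. Let $y$ be a longest one, with neighbours $y'$ and $y''$. Then $y'+y''=cy$ for an integer $c$ with $0<c<2$. So $y',y''$ is a basis of $\Lambda$, and $2\la y',y''\ra=|y|^2-|y'|^2-|y''|^2$ is even. Thus $\Lambda$ is integral, and $n_1n_2w\in\Z$.

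If $\min(u_1,u_2)\le5/6$, we are done. Otherwise both types are among $4B$, $2B$ and $3C$. For equal types, $w=5/6$ violates integrality. For $\{4B,2B\}$, integrality forces $w=7/8$. For $\{3C,4B\}$ and $\{3C,2B\}$, it forces $w=5/6$. These are the values for $E_8$.
\end{proof}

\subsection{The adjoint character of $E_8$}

\begin{thm}\label{E8}
Let $e$ be a reduced Ising vector and $\fb$ a closed subspace of $\p$, for example a maximal abelian subspace. Then $\dim\fb\le8$. For the embedding $\iota$ attached to any chamber,
\[
2^{10}\la e,e(x)\ra=8+\Tr\Ad(g_{\iota x})\qquad(x\in\fb).
\]
\end{thm}

\begin{proof}
The bound on the dimension follows from Proposition \ref{rank2}. We prove that $\varphi=\varphi_{E_8}\circ\iota$ by induction on $r=\dim\fb$. The case $r=0$ is trivial, and the case $r=1$ is Proposition \ref{rank1}. Let $r\ge2$.

\emph{Step 1. The function $\varphi'=\varphi_{E_8}\circ\iota$ does not depend on the chamber.} Let $\iota$ and $\iota'$ belong to two chambers that are adjacent along a hyperplane $H$. The two dual bases share a basis of $\Lambda\cap H$, so $\iota=\iota'$ on $H$. Their remaining members $y$ and $y'$ satisfy $y+y'\in H$.

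Let $\Phi$ be the subsystem of $E_8$ orthogonal to $\iota H$. It is spanned by the nodes whose fundamental weights are not in $\iota H$. The lattice vectors $\iota y'$ and $\iota'y'$ have the same norm and the same projection to $\iota H$. Their projections to $\R\Phi$ are $-\mu$ and $\mu'$, where $\mu$ and $\mu'$ are fundamental weights of $\Phi$. Let $w_0$ be the longest element of the Weyl group of $\Phi$. Then $-w_0\mu$ and $\mu'$ are fundamental weights with the same norm and the same class modulo $\Z\Phi$.

Two such weights are equal. Indeed, if they lay in different components, both would belong to $\Z\Phi$. This never happens in type $A$, and $\Phi$ has at most one component of another type. Within a component, the class separates the fundamental weights of $A_n$. In $D_n$, it separates the two spin weights from all others, and the others have norms $1,\dots,n-2$. In $E_6$, the weights of equal norm have opposite nonzero classes. In $E_7$, all norms are distinct. Therefore $\iota'=w_0\iota$, which proves the claim.

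\emph{Step 2. The difference $\varphi-\varphi'$ vanishes to second order on each hyperplane $H=\chi^\perp$, $\chi\in R$.} Choose a chamber having a facet in $H$. By induction, $\varphi=\varphi'$ on $H$. The normal derivative of $\varphi$ on $H$ is zero by Proposition \ref{string}. The same holds for $\varphi'$, because $\iota H$ is the fixed space of a subgroup of the Weyl group of $E_8$.

\emph{Step 3.} Both $\varphi$ and $\varphi'$ are Laurent polynomials on the torus $\fb/\Lambda$. Let $\Pi$ be the set of primitive vectors of $\Z R$ on the rays through positive roots. By Step 2, $\varphi-\varphi'$ is divisible by
\[
\prod_{\eta\in\Pi}\bigl(1-\exp(2\pi i\la\eta,x\ra)\bigr)^2 .
\]
Every frequency $\chi$ of $\varphi$ or $\varphi'$ satisfies $|\la\chi,\varpi_i\ra|\le n_i$. Comparing widths in the direction $\varpi_i$, we see that $\varphi=\varphi'$ provided that, for some $i$,
\begin{equation}\label{width}
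\sum_{\eta\in\Pi}\la\eta,\varpi_i\ra>n_i .
\end{equation}

Choose $j$ with $\la\theta,\alpha_j\ra>0$, so that $\theta-\alpha_j\in R$, and take $i\ne j$. Write $\theta=k\eta$ and $\theta-\alpha_j=k'\eta'$ with $\eta,\eta'\in\Pi$. Then $k$ and $k'$ are coprime divisors of $n_i$. By Lemma \ref{highest}, there is $l$ with $\la\alpha_i,\alpha_l\ra<0$. So $\alpha_i$ and $\alpha_i+\alpha_l$ lie in $\Pi$, and each contributes $1$ to (\ref{width}). If $k=1$ or $k'=1$, then $\eta$ or $\eta'$ contributes a further $n_i\ge2$. Otherwise $n_i=6$, and $\eta$ and $\eta'$ contribute $2$ and $3$ in some order. In both cases (\ref{width}) holds.
\end{proof}

\begin{thm}\label{McKay}
Let $e$ be a reduced Ising vector; this holds if $\tau_e$ is not inner.

{\rm(1)} If $f$ is conjugate to $e$ under $\Inn(V)$, then {\rm(\ref{main})} holds for some element $g$ of the compact group $E_8$.

{\rm(2)} Let $\fb$ be closed and fix a chamber. Then $e$ and $e(\varpi_i/n_i)$ generate the Norton--Sakuma algebra named by the type of $\varpi_i$.
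\end{thm}

\begin{proof}
(1) The Lie algebra $\g$ has a positive-definite invariant form, and $\g=\g_e(0)\oplus\p$ is its eigenspace decomposition under $\tau_e$. Let $\fb$ be a maximal abelian subspace of $\p$, and let $G_e$ be the group generated by $\exp D_J$, $J\in\g_e(0)$, which fixes $e$. The Cartan decomposition \cite{H} gives $\Inn(V)=G_e\exp(D_\fb)G_e$. So we may assume that $f=e(x)$ with $x\in\fb$. Then $a_k=e(kx)$, and $\la a_i,a_j\ra=\la e,e((i-j)x)\ra$. By Theorem \ref{E8}, we can take $g=g_{\iota x}$.

(2) Put $v=\varpi_i/n_i$. Since $\R v$ is closed, $\nabla\varphi(kv)\in\R v$. For $k\in\Z$, this gradient is orthogonal to $\theta$ by Proposition \ref{string}, so it is zero. By Lemma \ref{closed} and Proposition \ref{NS}, $e$ and $e(v)$ generate a Norton--Sakuma algebra. The sequence $e(kv)$ has period $n_i$, since $\alpha_i\in R$ and $\varpi_i\in\Lambda$. This period and the last column of the table in Proposition \ref{rank1} identify the algebra in (\ref{nine}).
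\end{proof}

\begin{rmk}
The vectors $\iota(\varpi_i/n_i)$ are vertices of the alcove of $E_8$, and the remaining vertex $0$ gives the algebra $1A$. For the Ising vector of $V_{\sqrt2E_8}$ used in \cite{LYY1}, the space $\p=V_1$ is abelian of dimension $8$. So the bound in Theorem \ref{E8} is attained, and every $g\in E_8$ occurs in (\ref{main}).

The hypothesis that $e$ is reduced is necessary. For a unit vector $J\in\g_e(1/2)$, the proof of Lemma \ref{inner} gives $2^{10}\la e,\exp(tD_J)e\ra=128+128\cos2t$. The automorphism $\tau_e$ fixes these vectors, so $a_2=a_0$ for every $t$. Then (\ref{main}) would force $g^2=1$, which allows only finitely many values of $\la a_0,a_1\ra$.
\end{rmk}

\end{document}
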